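\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
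\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title[Nagata's inequality for arbitrary singularities]
{Nagata's inequality for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Nagata--Biran theorem from reduced points to arbitrary
ideals. Let $I\subset\CC[[x,y]]$ be a proper ideal of finite colength,
with multiplicity $e(I)$ and with $s$ Rees valuations. On every smooth
polarized complex surface $(X,L)$, the Seshadri constant of $r$ very
general copies of $I$ is $\sqrt{L^2/(r\,e(I))}$ once $r$ reaches an
explicit bound. On the plane $r\geq9s$ suffices. We also allow several
ideals with different weights. This proves the Nagata-type inequality
of Greuel, Lossen and Shustin, in non-strict form, in an explicit
range. It also shows that every divisorial valuation of normalized
volume at most $1/9$ becomes minimal after a very general change of
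coordinates. The proof degenerates the surface to a family of cones
depending on many real parameters. The Hodge index inequality and a
covering theorem of Lebesgue type show that one of these cones carries
no obstructing curve.
\end{abstract}

\maketitle

\section*{Introduction}

A plane curve with multiplicity $m$ at $r\geq9$ very general points
has degree at least $m\sqrt r$. This inequality was conjectured by
Nagata \cite{Nagata}, in strict form for $r\geq10$. It says that the
Seshadri constant of the points reaches the bound imposed by
self-intersection. The same question can be asked for cusps,
tacnodes, or any other singularity in place of an ordinary multiple
point, and more generally for any ideal of finite colength. Greuel,
Lossen and Shustin conjectured that a plane curve of degree $d$
through a general weighted cluster of proper and infinitely near
points satisfies $d^2>\sum m_p^2$, provided $d$ exceeds the sum of the
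three largest multiplicities \cite[Conjecture~6.3]{GLS}. For a single
valuation the problem is known as the valuative Nagata conjecture
\cite{DHKRS,GMM}.

For reduced points the situation has changed recently. Laface and
Ugaglia proved that $\OO_{\PP^1\times\PP^1}(1,1)$ has maximal Seshadri
constant at ten very general points, and found an irrational one-point
Seshadri constant \cite{LafaceUgaglia}. OpenAI then proved Nagata's
conjecture \cite{OpenAI1}, and proved that every polarized surface has
maximal Seshadri constants at sufficiently many very general points
\cite{OpenAI2}. Simplified proofs and explicit thresholds appear in
\cite{Tevelev,Bruce,Ito,LafaceUgagliaNef}. The method also applies to
a weighted blow-up, that is, to a quasimonomial valuation; see
\cite[Appendix~C]{Ito} and \cite{Rollenske}. These proofs degenerate
the linear system to the monomials of a polygon that depends on one
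real parameter. The parameter is then chosen so that the slices of the
polygon match a triangular staircase. This last step depends on the
special shape of the ideal.

We replace that step by a topological argument which applies to every
ideal. We degenerate the surface to cones over $\PP^1$ depending on
$g$ real parameters. All the cones contain the same open surface, so a
curve in one of them is a curve in all of them. The parameters for
which a given curve obstructs nefness form a bounded open convex set.
By the Hodge index inequality, the number of these sets through any
point is at most the number of Rees valuations. If this number is at
most $g$, the sets cannot cover $\RR^g$. Hence some cone is
unobstructed, although the argument does not say which.

To give the statements, let $R=\CC[[x,y]]$ and let $\mm$ be its maximal
ideal. For an $\mm$-primary ideal $I$, let $e(I)$ be its multiplicity
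and let $\ord(I)$ be the largest integer $m$ with $I\subset\mm^m$.
One has $e(I)\geq\ord(I)^2$. The exceptional curves of the normalized
blow-up of $I$ define its \emph{Rees valuations}; we write $s(I)$ for
their number. A \emph{chart} at a point $p$ of a smooth complex surface
$X$ is a $\CC$-algebra isomorphism $\widehat\OO_{X,p}\simeq R$. It
turns $I$ into an ideal sheaf on $X$ cosupported at $p$, which we call
a \emph{copy} of $I$. The copy depends only on a finite jet of the
chart. Thus copies of $I_1,\ldots,I_r$ at distinct points are
parametrized by an irreducible variety of jets. They are \emph{very
general} if the jets avoid countably many proper closed subsets of
this variety.

Given such copies on a projective surface $X$, let
$\pi\colon X'\to X$ be the normalized blow-up of their product, and
let $Z_j$ be the Cartier divisor cut out on $X'$ by the copy of $I_j$.
Then $Z_j^2=-e(I_j)$. The Seshadri constant of an ample line bundle
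$L$ along the copies is
\[
\eps(L;I_1,\ldots,I_r)
=\sup\bigl\{c\geq0:\pi^*L-c(Z_1+\cdots+Z_r)\text{ is nef}\bigr\}.
\]
It is the reciprocal of the $s$-invariant of \cite{CEL}, and it is at
most $\sqrt{L^2/\sum e(I_j)}$. Our first theorem allows different
ideals and different weights.

\begin{maintheorem}\label{thm:weighted}
Let $A$ be a very ample divisor on a smooth complex projective surface
$X$. Let $I_1,\ldots,I_r\subset R$ be $\mm$-primary ideals and let
$c_1,\ldots,c_r$ be positive real numbers. Let $s$ be the sum of
$s(I)$ over the distinct pairs $(I,c)$ occurring among the
$(I_j,c_j)$, and let $k$ be a positive integer with
$\lfloor k^2/4\rfloor A^2>s$. Suppose that the real number $d$ satisfies
\[
d^2A^2=\sum_{j=1}^rc_j^2\,e(I_j),
\qquad
d\geq k\,\max_j\,c_j\ord(I_j).
\]
Then $d\,\pi^*A-\sum c_jZ_j$ is nef for very general copies of
$I_1,\ldots,I_r$.
\end{maintheorem}

Nothing is assumed about the ideals. Their analytic types are fixed,
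and only their embeddings in $X$ are general. Since a repeated pair is
counted once in $s$, the hypotheses hold when one ideal is repeated
often enough. This gives the following extension of the theorems of
\cite{OpenAI1,OpenAI2} on Seshadri constants.

\begin{maintheorem}\label{thm:copies}
Let $L$ be an ample line bundle on a smooth complex projective surface,
let $A$ be a very ample multiple of $L$, and let $I\subset R$ be any
$\mm$-primary ideal. If
\[
r\,e(I)\geq\max\{4A^2,\,9s(I)\}\cdot\ord(I)^2,
\]
then $r$ very general copies of $I$ satisfy
\[
\eps(L;I,\ldots,I)=\sqrt{\frac{L^2}{r\,e(I)}}.
\]
In particular, equality holds for all $r\geq\max\{4A^2,9s(I)\}$, and
on $\PP^2$ it holds for all $r\geq9s(I)$.
\end{maintheorem}

For $I=\mm$ the bounds are $r\geq9$ on the plane, which is sharp, and
$r\geq4A^2$ when $A^2\geq3$, as in \cite[Theorem~1.1]{Ito}. The same
bounds therefore serve for every ideal with one Rees valuation. Our
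bounds grow with $s$, so we do not obtain the full conjecture of
\cite{GLS}, nor the $(-1)$-curves conjecture for arbitrary
multiplicities.

Section~\ref{sec:one} contains the covering argument and the
degenerations, and proves Theorem~\ref{thm:weighted}.
Section~\ref{sec:two} deduces Theorem~\ref{thm:copies} and gives the
applications to weighted clusters and to valuations.

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:one}

We express nefness as an interpolation problem, solve that problem on
some member of a family of cones, and then degenerate $X$ to such a
member. Throughout this section put
\[
n=A^2,\qquad q=k^2n,\qquad h=d/k,\qquad
g=\lfloor k^2/4\rfloor n-1.
\]
The hypotheses become
\begin{equation}\label{eq:hyp}
qh^2=\sum_jc_j^2\,e(I_j),\qquad
h\geq c_j\ord(I_j)\ \text{ for all }j,\qquad
g\geq s\geq1.
\end{equation}

\subsection{The interpolation problem}\label{sec:free}

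Fix a positive integer $N$ and a rational number $\lambda>1$. They
remain fixed until Subsection~\ref{sec:conclusion}. Define
$\mm$-primary ideals
\[
J_j=\Bigl\{f\in R:\ v(f)\geq\frac{N\lambda c_j}{h}\,v(I_j)
\text{ for every Rees valuation $v$ of }I_j\Bigr\}.
\]
Let $S$ be a smooth surface over a field $\FF\supset\CC$, and let $V$
be a finite-dimensional space of regular functions, or of sections of
a line bundle, on $S$. We call $V$ \emph{free} if, over some extension
$\FF'$ of $\FF$, there are charts at $r$ distinct points of $S(\FF')$
for which the evaluation map
\begin{equation}\label{eq:ev}
V\otimes_\FF\FF'\longrightarrow
\bigoplus_{j=1}^r(R/J_j)\otimes_\CC\FF'
\end{equation}
is injective. A subspace of a free space is free. Freeness is not
affected by extending $\FF$, or by multiplying $V$ by a unit.

Injectivity of \eqref{eq:ev} is an open condition on the jets of the
charts. Hence, if $V$ is free and $S$ is an irreducible complex
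surface, then \eqref{eq:ev} is injective for general complex charts.
In that case $V$ remains free on every nonempty open subset of $S$.

\begin{lemma}\label{lem:special}
Let $\mathcal S$ be smooth of relative dimension two over $\FF[[t]]$,
and let $f_1,\ldots,f_m$ be regular functions on $\mathcal S$. If
their restrictions to the special fiber are linearly independent and
span a free space, then the same is true on the generic fiber.
\end{lemma}

\begin{proof}
After extending $\FF$, choose charts on the special fiber for which
\eqref{eq:ev} is injective. By smoothness, their centers lift to
disjoint sections of $\mathcal S$, and the charts lift to formal
coordinates along these sections. The images of the $f_i$ in
$\bigoplus_j(R/J_j)\otimes_\CC\FF[[t]]$ form a matrix that has rank
$m$ modulo $t$. It therefore has rank $m$ over $\FF((t))$.
\end{proof}

\subsection{A family of cones}\label{sec:cones}

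Let $a_0,\ldots,a_g$ be distinct points of $\PP^1(\CC)$. Put
\[
\Gamma=\PP^1\setminus\{a_0,\ldots,a_g\},\qquad
T=\Gamma\times\Gm,\qquad
\Theta=\Bigl\{\theta\in\RR^{g+1}:\sum_{i=0}^g\theta_i=q\Bigr\}.
\]
Let $z$ be an affine coordinate on $\PP^1\setminus\{a_0\}$ and let $w$
be the coordinate on $\Gm$. For $\theta\in\Theta$ consider the space
of functions on $T$ given by
\[
V(\theta)=\bigoplus_{\tau=0}^N
\bigl\{f\in\OO(\Gamma):\ord_{a_i}f\geq-\tau\theta_i
\text{ for all }i\bigr\}\cdot w^\tau .
\]
When $\theta$ is rational, this is the degree $N$ part of the
homogeneous coordinate ring of the projective cone over $\PP^1$
defined by the $\mathbb Q$-divisor $\sum\theta_ia_i$.

We need the degree of a curve of $T$ in this cone, and we define it
directly. The definition makes sense over any extension of $\CC$. For
a nonzero regular function $f=\sum f_\tau w^\tau$ on $T$, put
\[
\psi_i(f)=\max_{f_\tau\neq0}\bigl(-\ord_{a_i}f_\tau-\tau\theta_i\bigr),
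\qquad
\deg_\theta f=\max_{f_\tau\neq0}\tau+\frac1q\sum_{i=0}^g\psi_i(f).
\]
Each maximum is the negative of a valuation, so
$\deg_\theta(ff')=\deg_\theta f+\deg_\theta f'$. The function $w$ and
the units of $\OO(\Gamma)$ have degree zero. Multiplying by a power of
$w$, we can therefore assume that
\begin{equation}\label{eq:normal}
f=f_0+f_1w+\cdots+f_pw^p,\qquad f_0f_p\neq0.
\end{equation}
In this form $\sum_i\psi_i(f)\geq-\sum_i\ord_{a_i}f_0\geq0$. In
particular $\deg_\theta f\geq0$. For fixed $f$, the function
$\theta\mapsto\deg_\theta f$ is continuous and convex.

\begin{lemma}\label{lem:bezout}
Let $f,f'$ be nonzero coprime regular functions on $T$ over an
algebraically closed extension of $\CC$. For every $\theta\in\Theta$,
the sum of their intersection multiplicities on $T$ is at most
$q\,\deg_\theta f\,\deg_\theta f'$.
\end{lemma}

\begin{proof}
Write $f,f'$ as in \eqref{eq:normal}, with degrees $p,p'$ in $w$. Put
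$\Psi=\sum\psi_i(f)$ and $\Psi'=\sum\psi_i(f')$. The curves defined by
$f$ and $f'$ in $\Gamma\times\PP^1$ have no common component. Their
total intersection number is the number of zeros on $\Gamma$ of the
resultant $\rho=\operatorname{Res}_w(f,f')$.

Each monomial of the resultant is a product of $p'$ coefficients of
$f$ and $p$ coefficients of $f'$, whose indices add up to $pp'$. Since
$-\ord_{a_i}f_\tau\leq\psi_i(f)+\tau\theta_i$, and similarly for $f'$,
we get
\[
-\ord_{a_i}\rho\leq p'\psi_i(f)+p\,\psi_i(f')+pp'\theta_i.
\]
Thus $\rho$ has at most $p'\Psi+p\Psi'+pp'q$ zeros on $\Gamma$. As
$\Psi,\Psi'\geq0$, this is at most $q(p+\Psi/q)(p'+\Psi'/q)$.
\end{proof}

\subsection{The covering argument}\label{sec:covering}

We use a variant of Lebesgue's covering theorem
\cite[Chapter~IV]{HurewiczWallman}, in which convexity takes the place
of a uniform bound on the diameters.

\begin{lemma}\label{lem:lebesgue}
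Let $(U_i)$ be a family of bounded open convex sets covering $\RR^g$.
Then some point lies in at least $g+1$ members of the family.
\end{lemma}

\begin{proof}
Suppose that every point lies in at most $g$ members. We may assume
that the family is countable. For each nonempty finite set $\sigma$ of
indices with $\bigcap_{i\in\sigma}U_i\neq\emptyset$, choose a point
$x_\sigma$ in this intersection. Choose $x_0\in\RR^g$ outside the
countably many affine subspaces spanned by at most $g$ of the
$x_\sigma$. The members containing $x_0$ are bounded and finite in
number. So there is a closed ball $B$ centered at $x_0$ whose boundary
meets none of them.

Let $(\varphi_i)$ be a finite partition of unity on $B$ subordinate to
the cover. Define a continuous map $\Phi\colon B\to\RR^g$ by
\[
\Phi(x)=\sum_\sigma|\sigma|\,
\max\Bigl\{0,\ \min_{i\in\sigma}\varphi_i(x)
-\max_{i\notin\sigma}\varphi_i(x)\Bigr\}\,x_\sigma,
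\]
where a maximum over the empty set is zero. The sets $\sigma$ with
nonzero coefficient form a chain of subsets of $\{i:\varphi_i(x)>0\}$,
and their coefficients add up to $\sum\varphi_i(x)=1$. Hence $\Phi(x)$
is a convex combination of at most $g$ of the $x_\sigma$, and
$\Phi(x)\neq x_0$.

If $i$ belongs to the smallest set of the chain, then $U_i$ contains
both $x$ and $\Phi(x)$, and so contains the segment between them. For
$x\in\partial B$ this segment therefore misses $x_0$. It follows that
the inclusion of $\partial B$ in $\RR^g\setminus\{x_0\}$ is homotopic
to $\Phi|_{\partial B}$, which extends over $B$. This is impossible.
\end{proof}

The next proposition is the main step. Regions of a parameter space on
which a fixed curve is negative were studied for toric triangles in
\cite{GAGK}. Claim (ii) in the proof is the usual bound on the number
of submaximal curves by the Picard number; compare \cite{Szemberg}.

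\begin{proposition}\label{prop:cone}
The set of $\theta\in\Theta$ for which $V(\theta)$ is free is nonempty,
open, and invariant under translation by integer vectors of sum zero.
\end{proposition}

\begin{proof}
If $\theta'$ is close to $\theta$, then
$\lfloor\tau\theta_i'\rfloor\leq\lfloor\tau\theta_i\rfloor$ for
$0\leq\tau\leq N$, so $V(\theta')\subset V(\theta)$. This gives
openness. An integer vector $\nu$ of sum zero is the divisor of a unit
$u\in\OO(\Gamma)$. The automorphism $w\mapsto w/u$ of $T$ carries
$V(\theta)$ to $V(\theta+\nu)$, which gives invariance. It remains to
find one free space.

\smallskip\noindent\emph{The charts.}
Let $z_1,\ldots,z_r$ be indeterminates, and let $G$ be the group of
permutations of the indices that preserve the pairs $(I_j,c_j)$. Put
$K=\CC(z_1,\ldots,z_r)^G$, and let $\Omega$ be an algebraic closure of
$\CC(z_1,\ldots,z_r)$. Choose independent linear forms $\ell,\ell'$ in
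$x,y$ over $\CC$, with $\ell$ general. Then the restriction of $I_j$
to the line $\ell=0$ has order $\ord(I_j)$ for every $j$. At the point
$p_j=(z_j,1)$ of $T_\Omega$ use the chart
\[
z-z_j\longmapsto\ell,\qquad w-1\longmapsto\ell'.
\]
The Galois group of $\Omega/K$ permutes these charts, and it induces
every permutation in $G$.

Regard $T_\Omega$ as an open subset of $\PP^1\times\PP^1$, and let $Y$
be the normalized blow-up of the resulting copies of the $I_j$. We use
Mumford's intersection theory on the normal surface $Y$
\cite{Mumford}. On real combinations of exceptional curves, the form
$\langle E,E'\rangle=-E\cdot E'$ is positive definite. The exceptional
curves are indexed by pairs $(j,v)$, with $v$ a Rees valuation of
$I_j$, and $G$ acts on the index $j$. Let $W$ be the space of
$G$-invariant combinations. It has dimension $s$ and contains
$Z=\sum c_jZ_j$, where $Z_j$ is cut out by the copy of $I_j$. Moreover,
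\begin{equation}\label{eq:Z}
\langle Z,Z\rangle=qh^2,\qquad
\langle Z,E\rangle\geq0\ \text{ for every exceptional curve }E,
\end{equation}
by \eqref{eq:hyp} and because each $-Z_j$ is relatively nef.

For a nonzero regular function $f$ on $T_\Omega$, let $C_f$ be the
closure of its divisor in $\PP^1\times\PP^1$. Write its pullback to $Y$
as $\widetilde C_f+Z(f)$, with $\widetilde C_f$ the strict transform.
Then $Z(ff')=Z(f)+Z(f')$, and $Z(f)\in W$ when $f$ is defined over
$K$. If $f$ and $f'$ are coprime, then
\[
C_f\cdot C_{f'}
=\widetilde C_f\cdot\widetilde C_{f'}+\langle Z(f),Z(f')\rangle.
\]
The first term on the right is at least the sum of the intersection
multiplicities of $C_f$ and $C_{f'}$ away from the $p_j$. So the
second term is at most the sum of their intersection multiplicities at
the $p_j$. Lemma~\ref{lem:bezout} gives
\begin{equation}\label{eq:pair}
\langle Z(f),Z(f')\rangle\leq q\,\deg_\theta f\,\deg_\theta f'
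\qquad\text{for all }\theta\in\Theta.
\end{equation}

\smallskip\noindent\emph{The obstructed regions.}
The ring $\OO(T_K)$ is factorial. For each of its irreducible elements
$f$, taken up to units, consider the open convex set
\[
U_f=\bigl\{\theta\in\Theta:
qh\,\deg_\theta f<\langle Z,Z(f)\rangle\bigr\}.
\]
We claim that
\begin{enumerate}
\item every $U_f$ is bounded;
\item every $\theta\in\Theta$ lies in $U_f$ for at most $s$ of the $f$.
\end{enumerate}

To prove (i), write $f$ as in \eqref{eq:normal}. Suppose first that
$p>0$. The terms $\tau=0$ and $\tau=p$ show that
$\psi_i(f)\geq p\max\{0,-\theta_i\}-c$, for a constant $c$ independent
of $\theta$. Hence each $\theta_i$ is bounded below on $U_f$. Since
$\sum\theta_i=q$, the set $U_f$ is bounded.

Suppose next that $p=0$. Then $C_f$ consists of $q\deg_\theta f$ fibers
of the first projection, counted with multiplicity. A fiber contains at
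most one of the points $p_j$. The strict transform of the fiber
through $p_j$ has intersection number $c_j\ord(I_j)\leq h$ with $Z$,
by the choice of $\ell$ and \eqref{eq:hyp}. Therefore
$\langle Z,Z(f)\rangle=Z\cdot\widetilde C_f\leq qh\deg_\theta f$, and
$U_f$ is empty.

To prove (ii), give $\RR\oplus W$ the bilinear form
\[
(a,E)\cdot(a',E')=qaa'-\langle E,E'\rangle,
\]
which has signature $(1,s)$. By \eqref{eq:Z}, the vector $D=(h,Z)$ has
square zero. Suppose that $\theta$ lies in
$U_{f_1},\ldots,U_{f_m}$ for distinct $f_i$, and put
$\gamma_i=(\deg_\theta f_i,Z(f_i))$. Then $D\cdot\gamma_i<0$, and
$\gamma_i\cdot\gamma_{i'}\geq0$ for $i\neq i'$ by \eqref{eq:pair}.

A vector with nonnegative first coordinate and nonnegative square has
nonnegative product with $D$, by the Cauchy--Schwarz inequality. Thus
every nontrivial combination of the $\gamma_i$ with nonnegative
coefficients has negative square. An arbitrary nontrivial combination
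can be written as $\gamma_+-\gamma_-$, where $\gamma_+$ and $\gamma_-$
are nonnegative combinations involving disjoint sets of indices. Its
square is
\[
\gamma_+^2+\gamma_-^2-2\gamma_+\cdot\gamma_-<0.
\]
So the Gram matrix of $\gamma_1,\ldots,\gamma_m$ is negative definite,
and $m\leq s$.

\smallskip\noindent\emph{An unobstructed parameter.}
The affine space $\Theta$ has dimension $g\geq s$. By (i), (ii) and
Lemma~\ref{lem:lebesgue}, some $\theta\in\Theta$ lies in no $U_f$.
Factoring into irreducible elements, we obtain
\begin{equation}\label{eq:good}
\langle Z,Z(f)\rangle\leq qh\,\deg_\theta f
\qquad\text{for every nonzero }f\in\OO(T_K).
\end{equation}
Consider the map \eqref{eq:ev} for $V(\theta)$ and our charts over
$\Omega$. Its kernel is stable under the Galois group of $\Omega/K$.
If the kernel is nonzero, it therefore contains a nonzero $f$ defined
over $K$. The definition of $V(\theta)$ gives $\deg_\theta f\leq N$.
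The definition of the $J_j$ shows that $Z(f)-(N\lambda/h)Z$ is
effective. By \eqref{eq:Z},
\[
\langle Z,Z(f)\rangle\geq\frac{N\lambda}{h}\,qh^2>qhN
\geq qh\,\deg_\theta f,
\]
contrary to \eqref{eq:good}. Hence $V(\theta)$ is free.
\end{proof}

\subsection{Degeneration to the cones}\label{sec:degeneration}

Let $P=\PP(1,1,n)$ and $H=\OO_P(n)$. The line bundle $H$ is very ample
and $H^2=n$. Let $\Aff^2\subset P$ be the open set where the first
coordinate is nonzero. On $\Aff^2$, the space $H^0(P,mH)$ is spanned by
the monomials $x_1^ix_2^j$ with $i+nj\leq nm$.

We degenerate $P$ to the cone over a curve in $|kH|$, and then let the
curve break into two components. For a cubic acquiring one cycle, this
procedure comes from \cite{OpenAI1}; see also \cite{Tevelev}. Bounding
the limit sections by slopes on a semistable model follows Bruce
\cite{Bruce}. Here the two components meet at $g+1$ points, and the
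rates at which these nodes are smoothed supply the parameters.

\begin{proposition}\label{prop:plane}
The space $H^0(P,NkH)$ is free on $\Aff^2$.
\end{proposition}

\begin{proof}
Put $a=\lfloor k/2\rfloor$ and $b=k-a$, so that $abn=g+1$.

\smallskip\noindent\emph{The reducible curve.}
Let $\iota=[u_0:u_1:u_2]\colon\PP^1\to P$ be given by general binary
forms of degrees $a,a,an$. The form $u_2$ separates the points of a
general fiber of $u_1/u_0$, so $\iota$ is birational onto its image
$B_1$. This curve lies in the smooth locus of $P$ and belongs to
$|aH|$. A general $B_2\in|bH|$ is smooth and irreducible. It meets
$B_1$ transversely at $g+1$ points of $\Aff^2$, all smooth on $B_1$.
We denote these points, and their preimages in $\PP^1$, by
$a_0,\ldots,a_g$. We apply Subsection~\ref{sec:cones} to them.

Consider the open simplex
\[
\Sigma=\Bigl\{(\vartheta_0+kan,\vartheta_1,\ldots,\vartheta_g):
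\vartheta_i>0,\ \sum_i\vartheta_i=kbn\Bigr\}\subset\Theta.
\]
Every point of $\Theta$ can be moved into $\Sigma$ by an integer
vector of sum zero. Indeed, we can arrange $0<\vartheta_i\leq1$ for
$i\geq1$, and then $\vartheta_0\geq kbn-g>0$. By
Proposition~\ref{prop:cone}, there is a rational point
$\theta\in\Sigma$ with $V(\theta)$ free. Choose positive integers
$l_0,\ldots,l_g$ such that its coordinates satisfy
\begin{equation}\label{eq:lengths}
\vartheta_i=kbn\,\frac{l_i^{-1}}{l_0^{-1}+\cdots+l_g^{-1}}.
\end{equation}

\smallskip\noindent\emph{The smoothing.}
Let $F_1,F_2$ be equations of $B_1,B_2$. The Koszul sequence
\[
0\longrightarrow\OO_P\longrightarrow\OO_P(aH)\oplus\OO_P(bH)
\longrightarrow\mathcal I_{B_1\cap B_2}(kH)\longrightarrow0
\]
gives $H^1(\mathcal I_{B_1\cap B_2}(kH))=0$. So there are polynomials
$G_i\in H^0(P,kH)$ with $G_i(a_i)=1$ and $G_i(a_{i'})=0$ for
$i'\neq i$. Put $F=F_1F_2+\sum\mu_iG_i$. The function $F_1F_2$ has a
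nondegenerate critical point at each $a_i$. By the Morse lemma with
parameters, near $a_i$ we can write
\[
F=\xi\eta+\kappa_i(\mu),\qquad\kappa_i(\mu)=\mu_i+O(|\mu|^2),
\]
in local coordinates $\xi,\eta$ depending on $\mu$. The map
$\mu\mapsto(\kappa_0,\ldots,\kappa_g)$ is invertible near zero. We can
thus choose power series $\mu_i(t)$ vanishing at zero with
$\kappa_i(\mu(t))=-t^{l_i}$ for all $i$.

With this choice, $F=0$ defines a flat family
$\mathcal B\subset P\times\Spec\CC[[t]]$ with reduced special fiber
$B_1\cup B_2$. Its completed local ring at $a_i$ is
\begin{equation}\label{eq:node}
\CC[[\xi,\eta,t]]/(\xi\eta-t^{l_i}),
\end{equation}
where $\xi$ is a coordinate on $B_1$ and $\eta$ is a coordinate on
$B_2$. This ring is a domain, and every component of $\mathcal B$
contains $B_1$ or $B_2$. Hence $\mathcal B$ is integral. Put
$\FF=\CC((t))$. Let $Q_\tau$ be the space of restrictions of
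$H^0(P,\tau kH)\otimes\FF$ to the generic fiber of $\mathcal B$.

\smallskip\noindent\emph{The limit sections.}
Let $0\neq\sigma\in Q_\tau$. The function $t$ is a uniformizer along
both $B_1$ and $B_2$; let $\alpha$ and $\beta$ be the orders of
$\sigma$ along these curves. Then
\[
\sigma_1=(t^{-\alpha}\sigma)|_{B_1},\qquad
\sigma_2=(t^{-\beta}\sigma)|_{B_2}
\]
are nonzero rational sections of $\tau kH$. They are regular away from
the $a_i$, because there the special fiber is locally integral and
divisibility by $t$ can be tested at its generic point. Let $m_i$ and
$m_i'$ be the orders of $\sigma_1$ and $\sigma_2$ at $a_i$.

Multiply $\sigma$ by a power of $t$ to make it regular on
$\mathcal B$. This does not change $\sigma_1$, $\sigma_2$ or
$\beta-\alpha$. In the ring \eqref{eq:node}, substitute
$\eta=t^{l_i}/\xi$ and write $\sigma=\sum_{m\in\ZZ}b_m(t)\xi^m$. Then
\[
\alpha=\min_m\ord_tb_m,\qquad
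\beta=\min_m\,(\ord_tb_m+l_im).
\]
The first minimum is attained at $m=m_i$ and the second at $m=-m_i'$.
Therefore $\alpha-l_im_i'\leq\beta\leq\alpha+l_im_i$, that is,
\[
-m_i'\leq\frac{\beta-\alpha}{l_i}\leq m_i.
\]
On $B_2$ we have $\sum m_i'\leq\tau kH\cdot B_2=\tau kbn$. Adding the
left inequalities gives $(\beta-\alpha)\sum l_i^{-1}\geq-\tau kbn$.
The right inequalities and \eqref{eq:lengths} then give
\begin{equation}\label{eq:poles}
m_i\geq-\tau\vartheta_i\qquad(0\leq i\leq g).
\end{equation}

Let $\chi$ be a rational function on $\PP^1$ with divisor
$kn\operatorname{div}(u_0)-kan\cdot a_0$. View $\sigma_1$ as a rational
function on $\PP^1$, using the trivialization of $H$ on $\Aff^2$. Then
$\chi^\tau\sigma_1$ is regular on $\Gamma$, and by \eqref{eq:poles} it
has order at least $-\tau\theta_i$ at each $a_i$. Consequently, after
the change of coordinate $w\mapsto\chi w$,
\begin{equation}\label{eq:limit}
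\sigma_1w^\tau\in V(\theta)\qquad(0\leq\tau\leq N).
\end{equation}

Let $\mathcal B^\circ$ be the part of $\mathcal B$ that lies in
$\Aff^2$, is smooth over $\CC[[t]]$, and is disjoint from $B_2$. Let
$B^\circ$ be its generic fiber. The order along $B_1$ defines a norm
on the finite-dimensional space $Q_\tau$ over the complete field $\FF$.
So the elements of nonnegative order form a $\CC[[t]]$-lattice. The
members of a basis of this lattice are regular on $\mathcal B^\circ$,
and their restrictions to $B_1$ are linearly independent. Multiply
these bases by $w^\tau$ and apply Lemma~\ref{lem:special} to
$\mathcal B^\circ\times\Gm$. By \eqref{eq:limit}, the space
$\bigoplus_{\tau=0}^NQ_\tau w^\tau$ is free on $B^\circ\times\Gm$.

\smallskip\noindent\emph{From the cone to $P$.}
Choose polynomials $\sigma_{\tau,i}\in H^0(P,\tau kH)\otimes\FF$ that
restrict to a basis of $Q_\tau$. The kernel of this restriction
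consists of the multiples of $F$. Hence the products
$F^{N-\tau}\sigma_{\tau,i}$, for $0\leq\tau\leq N$, span
$H^0(P,NkH)\otimes\FF$.

Take a new parameter $u$, and let $\mathcal S$ be the locus where
\[
\{wF=u\}\subset\Aff^2\times\Gm\times\Spec\FF[[u]]
\]
is smooth over $\FF[[u]]$. Its special fiber is $B^\circ\times\Gm$.
Its generic fiber is the open set $F\neq0$ of the affine plane over
$\FF((u))$, and there
\[
\sigma_{\tau,i}w^\tau=u^\tau F^{-N}\cdot F^{N-\tau}\sigma_{\tau,i}.
\]
By Lemma~\ref{lem:special}, these functions span a free space. Their
span is obtained from $H^0(P,NkH)$ by extending the field and
multiplying by the unit $F^{-N}$. This proves the proposition.
\end{proof}

The passage from $P$ to $X$ is the standard degeneration to initial
monomials; compare \cite[Example~3.1 and Proposition~3.4]{Ito}.

\begin{lemma}\label{lem:surface}
The space $H^0(X,NkA)$ is free.
\end{lemma}

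\begin{proof}
Choose a smooth irreducible curve $C\in|A|$ and a point $p\in C$. On a
neighborhood $U$ of $p$, trivialize $A$ and choose an \'etale map
$(x_1,x_2)\colon U\to\Aff^2$. We require that $C=\{x_2=0\}$ on $U$ and
that $p$ is the only point over the origin.

For a nonzero section $\sigma$ of $NkA$, let $j$ be its order along
$C$, and let $i$ be the order at $p$ of $(\sigma/x_2^j)|_C$. This
restriction comes from a section of $(Nk-j)A|_C$, so
$i\leq n(Nk-j)$. Thus $x_1^ix_2^j\in H^0(P,NkH)$. By Gaussian
elimination, $H^0(X,NkA)$ has a basis whose members have distinct
pairs $(i,j)$.

Fix an integer $M>nNk$. Let $\mathcal S$ be the pullback of $U$ under
the map
\[
\Aff^2\times\Spec\CC[[t]]\longrightarrow\Aff^2,\qquad
(x_1,x_2)\longmapsto(tx_1,t^Mx_2).
\]
It is smooth over $\CC[[t]]$, with special fiber $\Aff^2$ and generic
fiber $U_{\CC((t))}$. For each member $\sigma$ of the basis,
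$x_1^ix_2^j$ is the unique monomial of least weight in its expansion
for the weights $(1,M)$. So $t^{-i-Mj}\sigma$ is regular on
$\mathcal S$ and restricts to a nonzero multiple of $x_1^ix_2^j$ on the
special fiber. Proposition~\ref{prop:plane} and
Lemma~\ref{lem:special} now give the result.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

We now let $N$ and $\lambda$ vary.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For given copies of the $I_j$ on $X$, write $Z=\sum c_jZ_j$. Consider
the condition that some nonzero $\sigma\in H^0(X,NkA)$ satisfies
\begin{equation}\label{eq:bad}
\pi^*\operatorname{div}(\sigma)\geq\frac{N\lambda}{h}\,Z.
\end{equation}
This says that \eqref{eq:ev} is not injective. By
Lemma~\ref{lem:surface}, it defines a proper closed subset of the
variety of jets of sufficiently high order. The condition depends only
on the copies of the $I_j$, and truncation of jets is smooth and
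surjective. So it also defines a proper closed subset of the variety
parametrizing the copies. There are countably many pairs
$(N,\lambda)$. Hence, for very general copies, \eqref{eq:bad} has no
solution for any $N\geq1$ and any rational $\lambda>1$.

Fix such copies, put $D=d\,\pi^*A-Z$, and pull all classes back to a
resolution of $X'$. We have $D^2=0$ and $D\cdot\pi^*A>0$. Suppose that
$D\cdot C<0$ for a curve $C$. For small $\delta>0$, the class
$D-\delta C$ has positive square and positive intersection with
$\pi^*A$. It is therefore big, and so is $D$. Since bigness is an open
condition and $d=kh$, the class $k\,\pi^*A-(\lambda/h)Z$ is big for
some rational $\lambda>1$. For large $N$ this gives a solution of
\eqref{eq:bad}, a contradiction. Thus $D$ is nef.
\end{proof}

\section{Proof of Theorem~\ref{thm:copies}}\label{sec:two}

We choose the integer $k$ in Theorem~\ref{thm:weighted} as small as
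possible, and then specialize to the plane.

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Both sides of the asserted equality scale linearly with $L$, so we may
assume $L=A$. Put $n=A^2$ and $s=s(I)$. Let $k\geq2$ be the least
integer with $\lfloor k^2/4\rfloor n>s$. If $k=2$, then $k^2n=4n$. If
$k\geq3$, then $k^2\leq9\lfloor(k-1)^2/4\rfloor$, and minimality gives
$k^2n\leq9s$. In both cases
\[
k^2n\leq\max\{4n,9s\}.
\]
Put $d=\sqrt{r\,e(I)/n}$. The hypothesis on $r$ gives
$d\geq k\ord(I)$. Theorem~\ref{thm:weighted}, with $I_j=I$ and $c_j=1$
for all $j$, shows that $d\,\pi^*A-\sum Z_j$ is nef. Hence the Seshadri
constant is at least $1/d$, which is also its upper bound. The last
assertion follows from $e(I)\geq\ord(I)^2$, taking $A$ to be a line
when $X=\PP^2$.
\end{proof}

In particular, for every ideal and every polarized surface, these
constants are irrational for infinitely many $r$.

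\subsection{Plane curves and valuations}

We recall the dictionary between complete ideals and clusters
\cite[Chapters~4 and~8]{Casas}. A weighted cluster is a finite set of
proper and infinitely near points $p$, closed under taking
predecessors, with positive integer weights $m_p$. The excess at $p$
is $m_p$ minus the sum of the weights of the points proximate to $p$.
The cluster is consistent if all excesses are nonnegative. The germs
going through a consistent cluster with a single proper point $o$ form
a complete ideal $I$. One has $\ord(I)=m_o$ and $e(I)=\sum m_p^2$, and
$s(I)$ is the number of points of positive excess.

\begin{corollary}\label{cor:clusters}
Take $r$ consistent weighted clusters at the origin of $\Spec R$, and
place them in $\PP^2$ by very general charts. Let $m$ be the largest
weight. Let $s$ be the total number of points of positive excess,
where a repeated cluster is counted only once. Let $k$ be a positive
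integer with $\lfloor k^2/4\rfloor>s$. Then every curve of degree
$d\geq km$ going through all the clusters satisfies
\[
d^2\geq\sum_pm_p^2,
\]
the sum being taken over the points of all $r$ clusters.
\end{corollary}

\begin{proof}
Put $d_0=(\sum m_p^2)^{1/2}$. If $d_0<km$ there is nothing to prove.
Otherwise, let $H$ be the class of a line. By
Theorem~\ref{thm:weighted}, the class $d_0\pi^*H-\sum Z_j$ is nef. The
class $d\,\pi^*H-\sum Z_j$ is effective, so $dd_0-d_0^2\geq0$.
\end{proof}

For $s=1$ one can take $k=3$. When there are at least three copies of
the cluster, $3m$ is the sum of the three largest weights, so this is
the full range predicted in \cite{GLS}.

As an example, fix any reduced singular curve germ with $b$ branches.
The points blown up in its minimal embedded resolution, weighted by
the multiplicities $m_p$ of the germ, form a consistent cluster with
at most $b$ points of positive excess. By Theorem~\ref{thm:copies}, a
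plane curve going through $r\geq9b$ very general copies of this
cluster has degree at least $\sqrt{r\sum m_p^2}$. In particular,
Nagata's threshold $r\geq9$ is valid for every unibranch singularity.

Finally, let $v$ be a divisorial valuation of $R$ centered at $\mm$ and
normalized by $v(\mm)=1$. Its volume is
\[
\vol(v)=\lim_{t\to\infty}\frac{2\dim_\CC R/\{f:v(f)\geq t\}}{t^2}.
\]
A chart at a point of $\PP^2$ turns $v$ into a valuation of the plane.
This valuation is called minimal if $v(C)\leq\deg C/\sqrt{\vol(v)}$
for every curve $C$.

\begin{corollary}\label{cor:valuations}
Suppose that $r\geq9\vol(v)$, and let $v_1,\ldots,v_r$ be the
valuations of $\PP^2$ obtained from $v$ by very general charts. Then
every plane curve $C$ satisfies
\[
v_1(C)+\cdots+v_r(C)\leq\sqrt{\frac{r}{\vol(v)}}\;\deg C.
\]
In particular, if $\vol(v)\leq1/9$, then $v$ is minimal in a very
general chart.
\end{corollary}

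\begin{proof}
The valuation $v$ is the only Rees valuation of its associated simple
complete ideal $I$. For a positive integer $t$, the ideal
$\{f:v(f)\geq t\,v(I)\}$ is the integral closure of $I^t$. Hence
$e(I)=v(I)^2\vol(v)$.

The exceptional part of $\pi^*C$ is $\sum(v_j(C)/v(I))Z_j$. The strict
transform $\widetilde C$ therefore satisfies
\[
Z_j\cdot\widetilde C=v_j(C)\,\frac{e(I)}{v(I)}.
\]
Applied to a general line through the center of $v_j$, this gives
$\ord(I)=e(I)/v(I)$. Thus $e(I)/\ord(I)^2=1/\vol(v)$, and the
hypothesis of Theorem~\ref{thm:copies} holds. The class
$\sqrt{r\,e(I)}\,\pi^*H-\sum Z_j$ is consequently nef. Intersecting it
with $\widetilde C$ gives the stated inequality.
\end{proof}

The valuative Nagata conjecture of \cite{GMM} concerns valuations that
are very general among all those with the same dual graph.
Corollary~\ref{cor:valuations} shows that, for divisorial valuations,
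it is enough to vary the coordinates while keeping the analytic type
fixed.

\end{document}
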